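\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\RD}{\mathrm{D}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{The non-characteristic deformation lemma for $\infty$-sheaves:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
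\maketitle

\begin{abstract}
Robalo and Schapira stated Kashiwara's non-characteristic deformation lemma
for hypercomplete sheaves on a Hausdorff space, with values in a compactly
generated stable $\infty$-category.

We first show that the statement is false in this generality. It fails for an
unbounded complex on the product of the Hilbert cube and the line.

We then give a short proof under a finite-dimensionality hypothesis, which is
automatic on manifolds. The same proof works on every Hausdorff space if the
vanishing hypothesis is imposed along the boundaries rather than point by
point. It rests on one elementary lifting lemma, which also gives the constant
functor criterion of Robalo and Schapira in full generality.
\end{abstract}

\section{Introduction}
The non-characteristic deformation lemma \cite[Prop.~2.7.2]{KS90} is the
starting point of microlocal sheaf theory. It says that the cohomology of a
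sheaf $F$ on a growing family of open sets $U_s$ does not change, provided
there is no local obstruction at the boundary. Robalo and Schapira stated it
for unbounded complexes \cite[Th.~2.3]{RS18} and for sheaves with values in a
compactly generated stable $\infty$-category \cite[Th.~4.1]{RS18}. Their paper
remains the reference for this result (see \cite{Zh24,LZ26}), and we know of no
simpler proof.

They deduce the lemma from a criterion for a functor from $\R^\op$ to spaces to
be constant. For this criterion they choose coherent base points by means of
the Grothendieck construction, prove surjectivity on homotopy groups, deduce a
Mittag-Leffler condition, and obtain injectivity from the Milnor exact
sequence. Kashiwara's criterion for sets \cite[Prop.~1.12.6]{KS90} is used at
two of these stages.

Our observation is that surjectivity on $\pi_0$ is enough. Fix $b$ and replace
$F(U_s)$ with $Y_s=\fib(F(U_b)\to F(U_s))$. The hypotheses allow one to lift
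any class in $Y_s$ a little further, and hence all the way to $Y_b$. But
$Y_b=0$, so $Y_s=0$.

We do not prove \cite[Th.~4.1]{RS18} exactly as it is stated, because that
statement is false. In \S\ref{sec:ex} we give a counterexample to it and to
\cite[Th.~2.3]{RS18}, and we locate the gap. The example is
infinite-dimensional, and applications to manifolds are not affected.

In \S\ref{sec:lift} we prove the lifting lemma and deduce the constant functor
criterion \cite[Lem.~3.1, Cor.~3.2]{RS18}, with its original hypotheses.

In \S\ref{sec:def} we prove the corrected deformation lemma,
Theorem~\ref{th:main}. It allows all the coefficients of \cite{RS18}, does not
require hypercompleteness, and covers every case in which the faulty step of
\cite{RS18} is valid. On manifolds, the whole proof consists of
Lemma~\ref{le:lift}, Lemma~\ref{le:stalk} and the proof of
Theorem~\ref{th:main}.

\begin{remark}
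Several ingredients are borrowed. Lemma~\ref{le:lift} is in substance the
surjectivity half of Kashiwara's criterion, applied to $\pi_0$. We prove it by
almost maximal steps, as in the ordering principle of Brezis and Browder
\cite{BB76}. The compactness argument in Theorem~\ref{th:main} comes from
\cite{KS90}, and Lemma~\ref{le:stalk} is a standard kind of induction on
dimension. The counterexample is inspired by Lurie's examples on the Hilbert
cube \cite[\S6.5.4]{Lu09}. According to \cite{RS18}, D.~Pavlov also proved the
constant functor criterion for spectra; we have not seen his argument.
\end{remark}

\section{Unbounded complexes: a counterexample}\label{sec:ex}
Let $M$ be a Hausdorff space, $F$ a complex of sheaves or an $\infty$-sheaf on
$M$, and $\{U_s\}_{s\in\R}$ a family of open sets. Put
\[
Z_s=\bigcap_{t>s}\overline{U_t\setminus U_s},\qquad K_s=Z_s\cap\supp F.
\]
The hypotheses of \cite[Th.~2.3, Th.~4.1]{RS18} are the following, where
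$\Gamma$ stands for $\RG$ in the case of complexes.
\begin{itemize}
\item[(a)] $U_t=\bigcup_{s<t}U_s$ for every $t$.
\item[(b)] $\overline{U_t\setminus U_s}\cap\supp F$ is compact whenever
$s\leq t$.
\item[(c)] $(\Gamma_{M\setminus U_t}F)_x\simeq0$ whenever $s\leq t$ and
$x\in Z_s$.
\end{itemize}
The conclusion asserted there is that
$\Gamma(\bigcup_sU_s;F)\to\Gamma(U_t;F)$ is an equivalence for every $t$.

\begin{proposition}\label{pr:ex}
Let $\kk$ be a field, $Q=\prod_{i\geq1}[0,1]$, $M=Q\times\R$ and
$U_s=Q\times(-\infty,s)$. There is an object $F$ of the unbounded derived
category $\RD(\kk_M)$ satisfying {\rm(a)}, {\rm(b)}, {\rm(c)}, such that
$F|_{U_0}\simeq0$ and $H^{-1}(M;F)\simeq\kk$.
\end{proposition}

The sheaf $F$ computes the Borel--Moore homology of a family of cubes whose
dimension tends to infinity as $t$ decreases to $0$. We use the classical
duality theory \cite[Ch.~III]{KS90}, on finite-dimensional spaces only.

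\begin{proof}
(i) \emph{Construction.} Set $a_i(t)=\min(1,\max(0,2-it))$. This function is
piecewise affine, equal to $1$ for $t\leq1/i$ and to $0$ for $t\geq2/i$. Let
\[
N=\{(x,t)\in M;\ t>0,\ x_i\leq a_i(t)\text{ for all }i\},\qquad
N_m=N\cap\{t>1/m\}.
\]
The space $N$ is closed in $Q\times(0,\infty)$, hence locally compact. Its open
subset $N_m$ is a locally closed subset of $\R^{2m+1}$, so it has a dualizing
complex $\omega_{N_m}$. Let $F_m\in\RD^+(\kk_M)$ be the derived direct image of
$\omega_{N_m}$ under $N_m\hookrightarrow M$. Restriction gives a morphism
$F_{m+1}\to F_m$, which is an isomorphism on $\{t>1/m\}$. Define $F$ as the
homotopy limit, by the distinguished triangle
\[
F\to\prod_mF_m\xrightarrow{\,1-\mathrm{shift}\,}\prod_mF_m\xrightarrow{+1}.
\]
For $W$ open in $M$, both restriction to $W$ and $\RG(W;-)$ commute with
products. In particular $F|_{U_0}\simeq0$, and $F\simeq F_m$ on $\{t>1/m\}$.

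Poincar\'e--Verdier duality gives
$H^{-p}(W;F_m)\simeq H^p_c(W\cap N_m;\kk)^*$. Moreover $H^p_c(W\cap N;\kk)$ is
the colimit of the spaces $H^p_c(W\cap N_m;\kk)$. Dualizing the telescope exact
sequence of this colimit, we see that $1-\mathrm{shift}$ is surjective on
$\prod_mH^{-p}(W;F_m)$ for all $p$, and that
\begin{equation}\label{eq:BM}
H^{-p}(W;F)\simeq H^p_c(W\cap N;\kk)^*.
\end{equation}

(ii) \emph{Sections on boxes.} Let $n\geq0$, let $V$ be open in $[0,1]^n$, and
let $0<\varepsilon\leq1/n$ (with $1/0=\infty$). Put
$W=V\times\prod_{i>n}[0,1]\times(-\varepsilon,\varepsilon)$. The projection
$W\cap N\to V\times(0,\varepsilon)$ is proper. Since $a_1=\dots=a_n=1$ on
$(0,\varepsilon)$, its fibers are the nonempty finite-dimensional cubes
$\prod_{i>n}[0,a_i(t)]$. By the Vietoris--Begle theorem it induces an
isomorphism on $H^*_c(-;\kk)$. Thus \eqref{eq:BM} becomes
\begin{equation}\label{eq:box}
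H^{-p}(W;F)\simeq H^p_c(V\times(0,\varepsilon);\kk)^*.
\end{equation}
For $n=0$ and $\varepsilon=\infty$ this gives $H^{-1}(M;F)\simeq\kk$.

(iii) \emph{The hypotheses.} Conditions (a) and (b) are clear, and
$Z_s=Q\times\{s\}$. For $t>s$ we have $Z_s\subset U_t$, so (c) only has to be
checked for $t=s$. If $s<0$, then $F$ is zero near $Z_s$.

Let $s=0$. Since $F|_{U_0}\simeq0$, we must show that $H^j(F)_{(x,0)}=0$ for
all $j$ and $x$. In \eqref{eq:box}, take $V=V_1\times\dots\times V_n$, where
each $V_i\neq[0,1]$ is an interval open in $[0,1]$. Then $H^*_c(V_i;\kk)$
vanishes outside degree $1$, so $H^j(W;F)=0$ unless $j=-n-1$. The boxes of this
kind which contain $(x,0)$ and have $n>|j|$ form a basis of neighborhoods of
$(x,0)$. Hence the stalk is zero.

Let $s>0$. Only finitely many $a_i$ are nonzero on $[s,\infty)$, so we may
choose $\delta>0$ such that all the $a_i$ are affine on $[s,s+\delta]$. Then
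$P=N\cap\{s\leq t\leq s+\delta\}$ is a convex polytope, contained in $N_m$ for
$1/m<s$. Near $Z_s$, the complex $\RG_{M\setminus U_s}F$ is the direct image of
$\RG_P\,\omega_{N_m}$, that is, of $\omega_P$. Since $P$ is a topological
manifold with boundary, the stalks of $\omega_P$ vanish outside the relative
interior of $P$. The affine function $t$ is not constant on $P$, which contains
$\{0\}\times[s,s+\delta]$, so it does not attain its minimum $s$ in the
relative interior. This proves (c).
\end{proof}

This contradicts \cite[Th.~2.3]{RS18}. It also contradicts
\cite[Th.~4.1]{RS18}, since $W\mapsto\RG(W;F)$ is a hypercomplete sheaf with
values in the derived $\infty$-category of $\kk$.

\begin{remark}\label{re:gap}
Part (i) of the proof of \cite[Th.~2.3]{RS18}, on which their Theorem~4.1 also
relies, uses the isomorphism
\begin{equation}\label{eq:gap}
\colim_{W\supset Z_s}H^j(W;G)\simeq H^j(Z_s;G|_{Z_s}),\qquad
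G=\RG_{U_t\setminus U_s}F,
\end{equation}
after reducing to the case $Z_s=K_s$. This holds for complexes bounded from
below, but not in general. In our example, with $s=0<t$ and $j=-1$, the
right-hand side is $0$, while the left-hand side is $\kk$ by \eqref{eq:box}.
The underlying failure of proper base change for hypercomplete sheaves is known
\cite[6.5.4.2]{Lu09}.
\end{remark}

\section{Functors on the real line}\label{sec:lift}
\subsection{Notation}
We follow \cite{Lu09} and write $\cS$ for the $\infty$-category of spaces. In a
compactly generated (presentable) $\infty$-category, the functors $\Map(C,-)$
with $C$ compact preserve limits and filtered colimits, and together they
detect equivalences. We set $[C,Y]=\pi_0\Map(C,Y)$.

Intervals of $\R$ are regarded as ordered sets. A functor $Y$ on $I^\op$ thus
has maps $Y_t\to Y_s$ for $s\leq t$. If $Y$ takes values in $\cS$, we say that
$y\in\pi_0Y_s$ \emph{lifts to} $t$ if it is in the image of $\pi_0Y_t$.

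\subsection{A lifting lemma and the constant functor criterion}
\begin{lemma}[The lifting lemma]\label{le:lift}
Let $Y\colon(-\infty,b]^\op\to\cS$ be a functor such that
\begin{align}
&\text{for $s<b$, each element of $\pi_0Y_s$ lifts to some $t\in(s,b]$,}
\label{eq:right}\\
&\text{for $s\leq b$, the map $Y_s\to\textstyle\lim_{r<s}Y_r$ is an
equivalence.}\label{eq:left}
\end{align}
Then $\pi_0Y_b\to\pi_0Y_a$ is surjective for every $a\leq b$.
\end{lemma}
\begin{proof}
Let $s_0=a$ and $y_0\in\pi_0Y_a$. Given $y_n\in\pi_0Y_{s_n}$, let $T_n$ be the
set of $t\in[s_n,b]$ to which $y_n$ lifts. Choose $s_{n+1}\in T_n$ with
$s_{n+1}\geq\sup T_n-2^{-n}$, and a lift $y_{n+1}\in\pi_0Y_{s_{n+1}}$ of $y_n$.
Let $s=\sup_ns_n$.

Some $y\in\pi_0Y_s$ lifts all the $y_n$. This is clear if $(s_n)$ is eventually
constant. Otherwise $Y_s\simeq\lim_nY_{s_n}$ by \eqref{eq:left}. We then get
$y$ by choosing a point in each component $y_n$, and a path from the image of
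each point to the preceding one.

If $s<b$, then $y$ lifts to some $t>s$ by \eqref{eq:right}. This $t$ belongs to
every $T_n$, so $s\geq s_{n+1}\geq t-2^{-n}$ for all $n$, which is absurd.
Hence $s=b$.
\end{proof}

The next result is \cite[Lem.~3.1, Cor.~3.2]{RS18}. It is not needed in
\S\ref{sec:def}.

\begin{corollary}[The constant functor criterion]
Let $X$ be a functor from $\R^\op$ to a compactly generated $\infty$-category.
Suppose that $\colim_{t>s}X_t\isoto X_s\isoto\lim_{r<s}X_r$ for all $s$. Then
$X_b\to X_a$ is an equivalence for all $a\leq b$.
\end{corollary}
\begin{proof}
Applying $\Map(C,-)$ with $C$ compact, we may suppose that $X$ takes values in
$\cS$. Let $T$ be a sphere $S^n$, $n\geq-1$, where $S^{-1}=\emptyset$. For
$s\leq b$ set
\[
Y_s=X_s\times_{\Map(T,X_s)}\Map(T,X_b).
\]
Finite limits in $\cS$ commute with limits and filtered colimits, so
Lemma~\ref{le:lift} applies. Thus $X_b\simeq Y_b\to Y_a$ is surjective on
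$\pi_0$, and remains so after base change to any point of $X_a$. If $\Phi$ is
the fiber of $X_b\to X_a$ at that point, this base change is the map
$\Phi\to\Map(T,\Phi)$ given by constant maps. Hence $\Phi$ is nonempty and every
map from a sphere to $\Phi$ is null-homotopic. So $\Phi$ is contractible.
\end{proof}

\section{Non-characteristic deformations}\label{sec:def}
\subsection{Sections near a compact set}
Let $M$ be a Hausdorff space and $\cD$ a compactly generated stable
$\infty$-category. A \emph{sheaf} $F$ is a $\cD$-valued presheaf on $M$
satisfying descent for open coverings; it need not be hypercomplete. In
particular $F(\emptyset)\simeq0$, $F$ takes increasing unions to limits, and
there are Mayer--Vietoris fiber sequences
\[
F(V\cup W)\to F(V)\oplus F(W)\to F(V\cap W).
\]
The support of $F$ is the complement of the largest open set on which $F$
restricts to zero. For open sets $U\subset V$, the sheaf
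$\Gamma_{V\setminus U}F$ is given by
\[
(\Gamma_{V\setminus U}F)(W)=\fib\bigl(F(W\cap V)\to F(W\cap U)\bigr).
\]

For a sheaf $G$ and a compact set $K\subset M$, put
$G[K]=\colim_{W\supset K}G(W)$, with $W$ open. Thus $G[\{x\}]$ is the stalk
$G_x$. For compact sets $A$ and $B$ there is a fiber sequence
\begin{equation}\label{eq:MV}
G[A\cup B]\to G[A]\oplus G[B]\to G[A\cap B].
\end{equation}
It is the colimit of the Mayer--Vietoris sequences for $V\supset A$ and
$W\supset B$. Indeed, the sets $V\cup W$ are cofinal among neighborhoods of
$A\cup B$, and so are the sets $V\cap W$ among those of $A\cap B$. To see the
latter, let $O\supset A\cap B$ be open, separate the compact sets
$A\setminus O$ and $B\setminus O$ by disjoint open sets, and add $O$ to both.

Recall the small inductive dimension: $\ind\emptyset=-1$, and $\ind K\leq n$ if
$K$ has a basis of open sets $V$ with $\ind\partial V\leq n-1$. It does not
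increase on passing to a subspace, and it is at most $n$ on any subset of an
$n$-manifold.

\begin{lemma}\label{le:stalk}
Let $K\subset M$ be compact with $\ind K<\infty$, and let $G$ be a sheaf with
$G_x\simeq0$ for all $x\in K$. Then $G[K]\simeq0$.
\end{lemma}
\begin{proof}
We argue by induction on $\ind K$, the case $K=\emptyset$ being trivial. Let
$C\in\cD$ be compact and $u\in[C,G[K]]$. The class $u$ vanishes near each point
of $K$. Hence $K$ is covered by relatively open sets $V_1,\dots,V_m$ such that
$u$ vanishes in $G[\overline{V_i}]$ and $\ind\partial V_i<\ind K$, boundaries
being taken in $K$. Set
\[
L_i=K\setminus(V_1\cup\dots\cup V_i),\qquad A_i=L_{i-1}\cap\overline{V_i}.
\]
Then $L_{i-1}=A_i\cup L_i$ and $A_i\cap L_i\subset\partial V_i$. By induction
and \eqref{eq:MV}, $G[L_{i-1}]\isoto G[A_i]\oplus G[L_i]$. Therefore
$G[K]\isoto\bigoplus_iG[A_i]$. All the components of $u$ are zero, so $u=0$.
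\end{proof}

\subsection{The deformation lemma with stable coefficients}
We keep the notation $Z_s$, $K_s=Z_s\cap\supp F$ and the conditions (a), (b),
(c) of \S\ref{sec:ex}.

\begin{theorem}[The non-characteristic deformation lemma]\label{th:main}
Let $M$ be a Hausdorff space, $F$ a $\cD$-valued sheaf on $M$, and
$\{U_s\}_{s\in\R}$ a family of open sets satisfying {\rm(a)} and {\rm(b)}.
Suppose either that {\rm(c)} holds and $\ind K_s<\infty$ for each $s$ (the
latter is automatic if $M$ is a manifold), or more generally that
\begin{itemize}
\item[{\rm(c$'$)}] $(\Gamma_{U_t\setminus U_s}F)[K_s]\simeq0$ whenever $s<t$.
\end{itemize}
Then $F(\bigcup_sU_s)\isoto F(U_t)$ for every $t\in\R$.
\end{theorem}
\begin{proof}
(i) Each $K_s$ is compact by (b). Under (c), the first two terms of the fiber
sequence
\[
\Gamma_{M\setminus U_t}F\to\Gamma_{M\setminus U_s}F\to
\Gamma_{U_t\setminus U_s}F
\]
have zero stalks on $K_s$, hence so does the third. If $\ind K_s<\infty$,
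Lemma~\ref{le:stalk} gives (c$'$). From now on we assume (c$'$).

(ii) Fix $b\in\R$ and a compact object $C\in\cD$. For $s\leq b$, set
\[
Y_s=\fib\bigl(F(U_b)\to F(U_s)\bigr).
\]
The functor $s\mapsto\Map(C,Y_s)$ satisfies \eqref{eq:left} by (a). Let us
check \eqref{eq:right}. Let $s<b$ and $u\in[C,Y_s]$. Put
$G=\Gamma_{U_b\setminus U_s}F$, so that $Y_s=G(M)$.

By (c$'$), $u$ vanishes on an open set $W\supset K_s$. As $t$ decreases to $s$,
the compact sets $\overline{U_t\setminus U_s}\cap\supp F$ decrease, and their
intersection is $K_s$. So one of them, with $t\in(s,b]$, lies in $W$. Then
$U_t$ is covered by the open sets $W$, $U_s$ and $M\setminus\supp F$. The sheaf
$G$ restricts to zero on the last two, so $G(U_t)\isoto G(U_t\cap W)$ by
Mayer--Vietoris. Hence $u$ vanishes on $U_t$. The fiber sequence
\[
Y_t\to Y_s\to\fib\bigl(F(U_t)\to F(U_s)\bigr)=G(U_t)
\]
shows that $u$ lifts to $t$.

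(iii) By Lemma~\ref{le:lift}, $[C,Y_b]\to[C,Y_a]$ is surjective for $a\leq b$.
As $Y_b\simeq0$ and $C$ is any compact object, $Y_a\simeq0$. Thus
$F(U_b)\isoto F(U_a)$ for all $a\leq b$. The theorem follows, since
$F(\bigcup_sU_s)\simeq\lim_sF(U_s)$.
\end{proof}

\begin{remark}
Let $\kk$ be a unital ring and $\cD$ its derived $\infty$-category. For
$F\in\RD(\kk_M)$, the theorem applied to $W\mapsto\RG(W;F)$ gives the corrected
form of \cite[Th.~2.3]{RS18}. Condition (c$'$) is precisely what is deduced
there from (c) by means of \eqref{eq:gap}. So Theorem~\ref{th:main} applies
whenever that step is valid.
\end{remark}

\begin{remark}
The assumption $\ind K_s<\infty$ may be replaced with either of the following.
\begin{itemize}
\item[(1)] The $\infty$-topos of each $K_s$ is hypercomplete. This holds if
$K_s$ has finite covering dimension \cite[7.2.3.6, 7.2.1.12]{Lu09}.
\item[(2)] For each compact $C$ there is an $n$ such that all the spaces
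$\Map(C,F(W))$ are $n$-truncated. This holds for $F\in\RD^+(\kk_M)$, the case
of \cite{KS90}.
\end{itemize}
Only the conclusion of Lemma~\ref{le:stalk} is needed, for
$G=\Gamma_{U_t\setminus U_s}F$ and $K=K_s$. The functor
$A\mapsto\Map(C,G[A])$ on compact subsets of $K$ sends $\emptyset$ to a point
and satisfies Mayer--Vietoris. Its value on $A$ is the colimit of its values on
the compact neighborhoods of $A$ in $K$. By \cite[7.3.4.9]{Lu09}, such a functor
is of the form $A\mapsto E[A]$ for a sheaf of spaces $E$ on $K$. The stalks of
$E$ are contractible by (c). In case (1) $E$ is hypercomplete, and in case (2)
it is truncated, hence again hypercomplete. So $E(K)\simeq\Map(C,G[K])$ is
contractible.
\end{remark}

\begin{remark}
Proposition~\ref{pr:ex} shows that some hypothesis must be added to (a), (b),
(c). Compact generation of $\cD$ cannot be dropped either: Efimov \cite{Ef24}
observed that the lemma can fail for dualizable coefficients, already in
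dimension one.
\end{remark}

\end{document}
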